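# Nested pebbles capture deterministic transitive closure: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelfriet and Hoogeboom proved that deterministic $k$-head tree-walking automata with nested pebbles have exactly the power of first-order logic with $k$-ary deterministic transitive closure. We give a self-contained proof that simplifies both directions. A transitive closure is evaluated by walking forwards, with no backward search and no order on tuples. An automaton is translated into a formula by a single state elimination, with no induction over pebble levels. The same proof covers the versions of the theorem for searchable families of graphs.

## 1. Introduction

**Theorem 1** (Engelfriet and Hoogeboom [6, Theorem 5.3]). *Let $k\ge1$. A language of trees over a ranked alphabet is accepted by a deterministic $k$-head tree-walking automaton with nested pebbles if and only if it is definable in $\mathrm{FO{+}DTC}^k$.*

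The theorem includes the case of strings. It refines Immerman's characterization of logarithmic space [7] by matching the number of heads to the arity of the closure.

### The known proof

To my knowledge, the proof in [6] is the only published proof of the full theorem. It has two parts.

*From formulas to automata.* The difficulty is that iterating a definable function may lead into a cycle, while the automaton must halt if negation is to be handled. Following Sipser [11], the proof in [6] therefore runs the iteration backwards. It orders the $k$-tuples of nodes lexicographically and arranges those that lead to the target in a virtual ordered tree. It then implements first-child, next-sibling and parent moves in that tree with nested pebbles. On graphs, a further construction is needed to obtain the order.

*From automata to formulas.* The difficulty is that a $k$-ary closure has room for the heads, but not for the state or the pebbles. Bargury and Makowsky [1] removed the states by Kleene's construction. To handle pebbles, [6] normalizes the automaton, splits it into one automaton per pebble level, and turns the computations of each level into macro steps of the next. A lemma on matrices of formulas is applied at every level. An auxiliary property, semi-determinism, carries determinism between levels.

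For one head, Muscholl, Samuelides and Segoufin [10] independently proved closure under complement, also by backward simulation. Later work treats pebble hierarchies [2], unrestricted unary transitive closure [4], and weighted analogues on words [3].

### What is new

The contribution is the proof, which rests on two observations.

1. **The backward search is unnecessary.** Before taking a step, pebble the current tuple and replay the walk from its start up to these pebbles, checking whether the next tuple has already occurred. The replay terminates because the pebbles lie on the walk. No virtual tree and no order on tuples is needed, so the construction of an order on graphs also disappears.

2. **The pebble levels are unnecessary.** Run the textbook state elimination once, starting with the states that have the most pebbles down. Every loop to be iterated then leaves its initial pebbles in place, so these pebbles are just parameters. No normal form, macro steps or semi-determinism are needed.

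The remaining ingredients are known. Representing variables by pebbles comes from [5, 6]. The elimination recurrence is that of Kleene and McNaughton–Yamada [8, 9], and the functionality of its loops was observed in [6]. Replaying a walk to recognize a first visit is folklore. It even occurs in the proof of [6, Theorem 7.3], where it supplies the order for the backward search. Here it replaces that search.

Sections 3 and 4 prove Theorem 1 without using any cited result. Section 5 gives the extensions.

## 2. Definitions

We use the definitions of [6]. Fix $k\ge1$ and a ranked alphabet. Barred letters denote $k$-tuples, and $V$ is the set of nodes of the finite input tree.

**Logic.** The atomic formulas are $\mathrm{lab}_\sigma(x)$ (node $x$ has label $\sigma$), $\mathrm{edg}_j(x,y)$ ($y$ is the $j$-th child of $x$), $x\le y$ ($x$ is an ancestor of $y$), and $x=y$. Formulas are built with $\neg,\vee,\exists$ and transitive closure; $\wedge$ and $\forall$ are defined as usual.

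A formula $\psi(\bar x,\bar y)$ defines a binary relation on $V^k$ once its other free variables, the *parameters*, are given values. The formula $\psi^*(\bar x,\bar y)$ defines the reflexive transitive closure of that relation. In $\mathrm{FO{+}DTC}^k$ we may form $\psi^*$ only if $\psi$ is *functional*: on every tree and for all values of the parameters, it defines a partial function from $V^k$ to $V^k$.

**Automata.** An automaton has $k$ heads, finitely many pebbles, and finitely many states, of which one is initial and some are accepting. A configuration consists of a state, the head positions $\bar h\in V^k$, and a stack of distinct pebbles, each lying on a node. An instruction leads from one state to another and does one of the following:

- moves a given head to its parent or to its $j$-th child;
- drops a given unused pebble under a given head, pushing it on the stack;
- retrieves a given pebble, provided it is on top of the stack, wherever the heads are;
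- tests that the node under a given head has, or does not have, a given label, child number or pebble.

An instruction is inapplicable if its operation is impossible or its test fails. The automaton *halts* when no instruction applies. It is *deterministic* if any two distinct instructions leaving the same state are a test and its negation. Every configuration then has at most one successor.

The automaton starts in its initial state, with all heads at the root and an empty stack. It accepts if it can halt in an accepting state, again with all heads at the root and an empty stack.

## 3. From formulas to automata

We describe deterministic automata by programs, whose control points are the states. Subroutines are expanded in place, with fresh states and pebbles.

One head can traverse the tree in preorder without pebbles. Starting at the root, it goes to the first child if there is one, and otherwise climbs until it can go to a next sibling. It stops when it has climbed back to the root. This gives the following constructs.

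- **$\bar h:=\bar x$.** Each head $i$ traverses the tree until it finds pebble $x_i$. The condition $\bar h=\bar x$ is simply $k$ pebble tests.
- **with $\bar u=\bar h$ do $P$.** Drop fresh pebbles $\bar u$ under the heads, run $P$, and retrieve $\bar u$. The heads stay where $P$ left them.
- **for $z$ do $P$.** Head 1 traverses the tree. At each new node it drops a fresh pebble $z$, runs $P$, returns to $z$, retrieves it, and continues. We write **for $\bar z$** for $k$ nested loops.

A jump out of blocks retrieves their pebbles, innermost first, without moving the heads. Thus the pebbles a program has down at any point are those of the enclosing blocks, and the stack discipline is automatic.

**Proposition 2.** *For every $\mathrm{FO{+}DTC}^k$ formula $\varphi$ there is a deterministic program with the following property. Started with its heads anywhere and with pebbles marking the values of the free variables, it terminates, leaves the initial stack untouched, and answers whether $\varphi$ holds.*

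*Proof.* We use induction on $\varphi$.

For $\mathrm{lab}_\sigma(x)$ and $x=y$, move a head to $x$ and test. For $\mathrm{edg}_j(x,y)$, move to $y$, check that its child number is $j$, move up, and test for $x$. For $x\le y$, climb from $y$ to the root, looking for $x$.

Negation and disjunction are immediate, since the programs for the subformulas terminate. For $\exists z\,\psi$, use

```
for z do { if ψ then answer yes };  answer no
```

Now let $\varphi=\psi^*(\bar x,\bar y)$. Let $f$ be the partial function defined by $\psi$ for the given values of the parameters. In the code below, all variables are $k$-tuples. Define the macro

```
STEP:  with w = h do
           for z do
               if ψ(w,z) then { h := z;  exit STEP }
       answer no
```

It moves the heads from $\bar h$ to $f(\bar h)$ if that is defined. Otherwise it ends the program for $\varphi$ with the answer no. That program is:

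```
1   h := x
2   while h ≠ y do
3       with u = h do
4           h := x
5           loop
6               with w = h do { if ψ(u,w) then answer no else h := w }
7               if h = u then exit loop else STEP
8       STEP
9   answer yes
```

Put $a_0=\bar x$, and $a_{i+1}=f(a_i)$ as long as this is defined. Then $\varphi$ holds exactly when $\bar y$ occurs in this sequence. We prove the following invariant.

> When line 2 is reached after $i$ complete rounds, $\bar h=a_i$, the tuples $a_0,\dots,a_i$ are distinct, and none of $a_0,\dots,a_{i-1}$ equals $\bar y$.

This is clear for $i=0$. Assume it for $i$. If $a_i=\bar y$, the program correctly answers yes.

Otherwise line 3 puts $\bar u$ on $a_i$, and lines 4–7 walk through $a_0,a_1,\dots$, stopping at $a_i$ at the latest. Each STEP in line 7 starts from some $a_j$ with $j<i$, so it succeeds. Line 6 answers no if $f(a_i)$ is among $a_0,\dots,a_i$. If it is not, the loop ends with $\bar h=a_i$, and line 8 answers no if $f(a_i)$ is undefined. In both cases the sequence takes no values other than $a_0,\dots,a_i$, so the answer no is correct.

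In the remaining case, line 8 moves the heads to a new tuple $a_{i+1}$, and the invariant holds for $i+1$. Since $V^k$ is finite, the program terminates. ∎

For a sentence, run its program, move the heads to the root, and halt in a state that is accepting exactly when the answer was yes. This proves one direction of Theorem 1.

## 4. From automata to formulas

**Proposition 3.** *The language of a deterministic $k$-head automaton with nested pebbles is definable in $\mathrm{FO{+}DTC}^k$.*

*Proof.* The *mode* of a configuration is its state together with the list of pebble names on its stack. The *depth* $d(p)$ of a mode $p$ is the length of that list. There are finitely many modes. Number them $1,\dots,m$ so that
$$d(1)\ge d(2)\ge\dots\ge d(m).$$
A configuration is a mode $p$ together with a tuple of nodes $c=(\bar h,s)$, where $s\in V^{d(p)}$ lists the positions of the pebbles from the bottom of the stack to the top.

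An *$r$-run* is a computation of at least one step in which every configuration other than the first and last has mode at most $r$. It may start in any configuration. By induction on $r=0,\dots,m$, we construct $\mathrm{FO{+}DTC}^k$ formulas
$$R^r_{pq}(c;c')\quad\text{expressing “there is an $r$-run from $(p,c)$ to $(q,c')$”.}$$

A $0$-run is a single step, so $R^0_{pq}$ is a disjunction over the instructions that lead from mode $p$ to mode $q$. Each disjunct is first-order. A move relates $h_i$ and $h_i'$ by an edge, a drop appends $h_i$ to $s$, and a retrieval deletes the last entry of $s$. A test is $\mathrm{lab}_\sigma(h_i)$, $\exists z\,\mathrm{edg}_j(z,h_i)$, or $h_i=s_j$ (false if the tested pebble is not on the stack), or the negation of one of these. All other positions stay equal.

Let $r\ge1$, and consider an $(r-1)$-run from mode $r$ to mode $r$. It has two properties.

**(a)** *Its first configuration determines its last.* The automaton is deterministic, and the run ends at the first return to mode $r$.

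**(b)** *It starts and ends with the same pebble positions.* All its modes are at most $r$, so all have depth at least $d(r)$. Hence none of the $d(r)$ pebbles initially on the stack is ever retrieved.

By (a), the formula
$$\lambda_s(\bar u,\bar v):=R^{r-1}_{rr}(\bar u,s;\ \bar v,s),$$
with parameters $s$, is functional. We may therefore form its $k$-ary closure and define
$$
R^r_{pq}(c;c'):=R^{r-1}_{pq}(c;c')\ \vee\ \exists s\,\exists\bar u\,\exists\bar v\,\Big(R^{r-1}_{pr}(c;\ \bar u,s)\wedge\lambda_s^*(\bar u,\bar v)\wedge R^{r-1}_{rq}(\bar v,s;\ c')\Big),
$$
where $s,\bar u,\bar v$ are fresh variables.

Either disjunct yields an $r$-run, by concatenation. Conversely, cut an $r$-run at its intermediate configurations of mode $r$. If there are none, the first disjunct holds. Otherwise the pieces are $(r-1)$-runs, and by (b) all cut points have the same pebble positions $s$. So the second disjunct holds. This completes the induction.

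Every nonempty computation is an $m$-run. Let $p$ be the initial mode, and let $F$ be the set of modes with an accepting state and an empty stack. Write $\bar\rho=(\rho,\dots,\rho)$, and let $\mathrm{root}(\rho)$ say that $\rho$ has no parent. The accepted language is defined by
$$
\exists\rho\,\Big(\mathrm{root}(\rho)\wedge\bigvee_{q\in F}\Big[\big(p=q\ \vee\ R^m_{pq}(\bar\rho;\bar\rho)\big)\wedge\bigwedge_{q'}\neg\exists c\,R^0_{qq'}(\bar\rho;c)\Big]\Big).
$$
Here $p=q$ is a truth constant that covers the empty computation, and the last conjunct says that the automaton halts. ∎

This completes the proof of Theorem 1.

## 5. Consequences and extensions

### Halting and resources

Composing the two translations turns any deterministic automaton into an equivalent one that always halts. In particular, the accepted languages are closed under complement.

Along each chain of nested operators, Proposition 2 uses one pebble per quantifier and $3k$ per closure, namely $\bar u,\bar w,\bar z$. This is the same bound as in [6]. The price of replaying is time: a walk of length $\ell$ takes $O(\ell^2)$ calls of STEP.

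### Graphs

As in [6, Section 7], consider a family of finite, nonempty, weakly connected directed graphs with labelled nodes and edges. No node has two outgoing edges, or two incoming edges, with the same label. A head can test for an incoming or outgoing edge with a given label and move along it. The atomic formulas are $\mathrm{lab}_\sigma(x)$, $\mathrm{edg}_\sigma(x,y)$ and $x=y$.

An automaton starts with all heads on one node, and accepts by halting in an accepting state with an empty stack. On graphs of the family, acceptance must not depend on the starting node.

A *guide* is a deterministic automaton with nested pebbles that, started on any node of any graph in the family, halts after its heads have visited every node. The family is *searchable* if it has a one-head guide, and *$k$-searchable* if it has a $k$-head guide.

**Theorem 4** ([6, Theorems 7.3 and 7.4]). *The equivalence of Theorem 1 holds for every $k$ on every searchable family. It also holds on every $k$-searchable family if automata have an additional instruction that makes a head jump to a pebble.*

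*Proof.* In Proposition 3, single steps, including jumps, are still first-order and deterministic, so the induction is unchanged. In the final sentence, drop the root condition and quantify existentially over the final head positions $\bar h$. The empty computation is now covered by $p=q\wedge\bar h=\bar\rho$.

In Proposition 2, atomic formulas are again checked by moving to a pebble and looking locally. It remains to implement $\bar h:=\bar x$ and **for**. The proof only requires that a **for** loop have finitely many rounds and offer every node at least once. Order and repetitions do not matter.

We use fresh copies of the guide, keeping the pebble names on their stacks in the finite control. We can then test whether a copy has halted, and we can retrieve its pebbles at any time.

To move head $i$ to pebble $x$, use the jump instruction if it is available. Otherwise run the one-head guide with head $i$ until it sees $x$, and then retrieve the guide's pebbles.

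To execute **for $z$ do $P(z)$**, first gather the heads by
$$\textbf{with }\bar u=\bar h\textbf{ do }\ \bar h:=(u_1,\dots,u_1).$$
Then run the guide, interrupting it in each of its configurations by
$$\textbf{with }\bar u=\bar h\textbf{ do }\{\,P(u_1);\ \dots;\ P(u_k);\ \bar h:=\bar u\,\}.$$
A completed interruption restores the heads and the stack, so the guide runs undisturbed and every node is offered to $P$. When the guide halts, or $P$ jumps out of the loop, retrieve all pebbles dropped since the loop began that are still down.

The resulting program answers correctly from any initial head positions, so acceptance does not depend on the starting node. ∎

### Nondeterminism

Nondeterministic $k$-head automata with nested pebbles correspond on trees to formulas with arbitrary $k$-ary closures, each occurring under an even number of negations [6, Corollary 5.6]. Section 4 also proves the direction from automata to formulas here: it uses determinism only in (a), and it never negates a closure.

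The converse is the guessing argument of [6]. Push negations to the atoms, and build for each formula a program that can run to completion exactly when the formula holds. Literals are tested, conjunction is sequencing, and $\forall$ is a **for** loop. Disjunction and $\exists$ are guesses. For $\psi^*(\bar x,\bar y)$, set $\bar h:=\bar x$, repeat

```
with w = h do { move the heads anywhere;  with z = h do { verify ψ(w,z);  h := z } }
```

any number of times, and check that $\bar h=\bar y$.
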